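\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A two-loop field redefinition for the electroweak effective potential that remains valid at vanishing quartic coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The field redefinition that removes the gauge parameters from the renormalization group improved effective potential of the standard model has been constructed at next-leading logarithmic order. That solution is singular at $\lambda=0$, where vacuum stability is decided. Here the passage from the Landau gauge to a general Fermi gauge is written as a canonical transformation of the field and its source. Its generating function is calculated in closed form to two loops in the region $\lambda=O(\hbar)$. This gives the redefinition at next-next-leading logarithmic order, regular at $\lambda=0$, and the full gauge dependence of the potential in that region at three-loop accuracy. In a narrow interval at the top of the potential barrier no real redefinition of the field alone exists, while the canonical transformation still applies.\\
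{\em PACS numbers 11.15.-q, 12.15.-y, 12.15.Lk.}
\end{abstract}

\section{Introduction}

The measured Higgs boson mass places the standard model near the boundary of vacuum stability \cite{Degrassi}. The matter is settled at large field values, where the running quartic coupling $\lambda$ passes through zero. The analysis is normally made in the Landau gauge, in which the effective potential is known to three loops \cite{FJJ}, \cite{Martin3}. In other gauges the potential is a different function \cite{Willey}, \cite{Luzio}, and its dependence on a gauge parameter $\xi$ obeys \cite{NKN}, \cite{Fukuda}:
\begin{equation}
\Big(\xi\frac{\partial}{\partial\xi}+C(\phi,\xi)\frac{\partial}{\partial\phi}\Big)V_\xi(\phi)=0 .
\label{identity}
\end{equation}
Nielsen \cite{N14} integrated this equation for the renormalization group improved potential at leading and next-leading logarithmic order. He obtained a field $\Phi(\phi)$ such that:
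\begin{equation}
V_\xi(\phi)=V_0(\Phi),
\label{goal}
\end{equation}
where we take the Landau gauge as the reference gauge. The next-leading term of this solution diverges at $\lambda=0$, and the following term of the same expansion has a pole there. The solution thus fails in the region of greatest interest.

Andreassen, Frost and Schwartz \cite{AFS} showed that this region requires the counting $\lambda=O(\hbar)$ and the summation of infinitely many graphs. They worked to order $\hbar^2$ in the potential, which is next-leading order. Espinosa, Garny and Konstandin \cite{EGK} obtained the same summation from a resummed Goldstone boson mass, and the corresponding one-loop function $C$ was used for the standard model in \cite{EGKR}; see also \cite{Ekstedt}. Martin and Patel \cite{MP} calculated the two-loop potential in general gauges, at fixed order and without resummation. To my knowledge, neither the redefinition at two loops nor the potential at order $\hbar^3$ outside the Landau gauge has been given.

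Both are obtained in this paper for $\lambda=O(\hbar)$, in terms of elementary functions and the Landau gauge potential. The central result is the two-loop generating function (\ref{E2}). It leads to the potential (\ref{potential}) and to the redefinition (\ref{Phi}), (\ref{rfinal}), which is of next-next-leading logarithmic order and regular at $\lambda=0$. The derivation is perturbative and uses dimensional regularization and expansion by regions \cite{BS}.

The starting point is the transformation of Landau, Khalatnikov and Fradkin \cite{LKF}. Its non-Abelian form and its relation to (\ref{identity}) are discussed in \cite{Meerleer}. That changes of gauge are canonical transformations is familiar in the field-antifield formalism \cite{VLT}. The conjugate pair used here is instead the constant field and its source.

Sec.~2 sets up the transformation and the approximation scheme. The generating function and the potential are calculated in sec.~3, and the field redefinition is constructed in sec.~4. Two appendices contain the renormalization group functions and the integrals.

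\section{Preliminaries}

\subsection{$SU(2)\otimes U(1)$ electroweak theory in Fermi gauges}

We use $D=4-2\epsilon$ Euclidean dimensions, $\overline{\rm MS}$ subtraction at the scale $M$, and $\kappa=1/16\pi^2$. The Higgs doublet $\varphi$ has the potential $\frac14\lambda(\varphi^\dagger\varphi)^2$, the mass term being negligible at large fields. A dot between doublets denotes the real part of their scalar product, and $\hat e=(0,1)^T$. The gauge couplings are absorbed in the fields $A^a_\mu$ and $B_\mu$, and the generators are $t^a=-i\sigma^a/2$ and $t'=-i/2$. Fermions and gluons are included. The gauge fixing term is:
\begin{equation}
{\cal L}_{\rm gf}=\frac{(\partial\cdot A^a)^2}{2\alpha}+\frac{(\partial\cdot B)^2}{2\alpha'},\qquad
\alpha=\xi g^2,\quad \alpha'=\xi'g'^2,\quad \bar\alpha=\alpha+\alpha' .
\end{equation}
This is the family of gauges to which that of \cite{N14} reduces in the large field limit considered there. A subscript $\xi$ stands for both parameters, and a subscript $0$ for the Landau gauge.

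In the Landau gauge with the background $\varphi=v\hat e$, the propagator of $A^a_\mu$ is the transverse projector times:
\begin{equation}
D_1=D_2=\frac{g^2}{q^2+m_W^2},\qquad
D_3=g^2\Big(\frac{w}{q^2+m_Z^2}+\frac{1-w}{q^2}\Big),
\label{vector}
\end{equation}
with $m_W^2=g^2v^2/4$, $m_Z^2=m_W^2/w$ and $w=g^2/(g^2+g'^2)$. The fluctuation $\delta\varphi=\varphi-v\hat e$ consists of the Higgs field $h$ and three Goldstone fields $\chi$. It does not mix with the transverse vector fields.

\subsection{Change of gauge as a canonical transformation}

Let ${\cal W}[A,B]$ be $\exp(-\int{\cal L}_{\rm gf})$ times the Faddeev-Popov determinant. Insert into the Fermi gauge functional integral the Faddeev-Popov unity for the Landau gauge, and make the gauge transformation that renders the vector fields transverse. For bare quantities this gives:
\begin{equation}
\Big\langle e^{\int J\hat e\cdot\varphi}\Big\rangle_\xi
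=\Big\langle\int{\cal D}U\,{\cal W}[A^U,B^U]\,e^{\int J\hat e\cdot U\varphi}\Big\rangle_0 .
\label{LKF}
\end{equation}
Taking the divergences of $A^U$ and $B^U$ as integration variables shows that the measure can be normalized so that, for all $A$ and $B$:
\begin{equation}
\int{\cal D}U\,{\cal W}[A^U,B^U]=1 .
\label{norm}
\end{equation}

Take $J$ constant. On the right-hand side of (\ref{LKF}) add a second constant source coupled to $\hat e\cdot\varphi$, and Legendre transform with respect to this source only. Call the conjugate variable $v$ and write the resulting energy density as:
\begin{equation}
F(v,J)=V_0(v)-Jv+E(v,J).
\end{equation}
Then $E$ is the sum of the connected vacuum graphs that involve the $U$-integration and have no $h$-line at zero momentum. It vanishes at $J=0$ by (\ref{norm}). The second source is removed by imposing $\partial F/\partial v=0$. A Legendre transformation with respect to $J$ now gives the exact relation:
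\begin{equation}
V_\xi(\phi)=\mathop{\rm stat}_{v,J}\big\{V_0(v)+J(\phi-v)+E(v,J)\big\},
\label{master}
\end{equation}
where stat denotes the stationary value. Written out, with $J=V_\xi'(\phi)$:
\begin{equation}
\phi=v-\frac{\partial E}{\partial J},\qquad
V_0'(v)=J-\frac{\partial E}{\partial v},\qquad
V_\xi(\phi)=V_0(v)+E-J\frac{\partial E}{\partial J}.
\label{canonical}
\end{equation}
Thus $Jv-E$ generates a canonical transformation from $(v,V_0')$ to $(\phi,V'_\xi)$.

To find the Feynman rules put $U=\exp(\theta_at^a+\theta't')$. The Haar measure is trivial in dimensional regularization. One has $\partial\cdot B^U=-\Box\theta'$ and, in isovector notation:
\begin{equation}
-\partial\cdot A^U=\Box\theta+A_\mu\times\partial_\mu\theta+\tfrac12\theta\times\Box\theta
+\tfrac16\partial_\mu\big(\theta\times(\theta\times\partial_\mu\theta)\big)+O(\theta^2A,\theta^4).
\label{divergence}
\end{equation}
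The source adds to the Lagrangian the terms:
\begin{equation}
j\,(1-\hat e\cdot U\hat e)-J\,\hat e\cdot(U-1)\delta\varphi,\qquad j=Jv .
\label{source}
\end{equation}
With $\rho^2=\theta_1^2+\theta_2^2$ and $\theta_Z=\theta_3-\theta'$:
\begin{align}
\hat e\cdot U\hat e&=\cos\frac{\theta'}2\cos\frac{|\theta|}2+\frac{\theta_3}{|\theta|}\sin\frac{\theta'}2\sin\frac{|\theta|}2\nonumber\\
&=1-\frac{\rho^2+\theta_Z^2}{8}+\frac{\rho^4+\theta_Z^4+\rho^2(2\theta_Z^2+4\theta'^2)}{384}+O(\theta^6).
\label{quarticsource}
\end{align}
Define:
\begin{equation}
x=\tfrac14\alpha j,\qquad y=\tfrac14\bar\alpha j,\qquad s=\alpha/\bar\alpha,\qquad G=J/v .
\end{equation}
If the second term of (\ref{source}) is regarded as an interaction, the propagators are:
\begin{align}
&\Delta_1=\Delta_2=\frac{\alpha}{k^4+x},\qquad
\Delta_3=\alpha\Big(\frac{s}{k^4+y}+\frac{1-s}{k^4}\Big),\nonumber\\
&\Delta_Z=\frac{\bar\alpha}{k^4+y},\qquad
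\Delta'=\alpha'\Big(\frac{1-s}{k^4+y}+\frac{s}{k^4}\Big).
\label{propagators}
\end{align}
Formulas are written for $J>0$. They are continued to $J<0$ by $J\to J-i0$, and the potential then has the usual imaginary part.

\subsection{Renormalization group and the critical region}

The potential is unchanged when $M$ is replaced by $Me^t$, the couplings and gauge parameters by their running values, and $\phi$ by \cite{FJSE}:
\begin{equation}
\phi(t)=\phi\exp\Big(-\int_0^t dt'\,\gamma_\xi(t')\Big).
\label{running}
\end{equation}
As in \cite{N14}, $t$ is fixed by $\phi(t)=Me^t$. All large logarithms are then contained in the running quantities.

Let each loop carry a factor $\hbar$, so that $\kappa=O(\hbar)$. The {\em critical region} is the range of $t$ where $\lambda=O(\hbar)$, while the other couplings and $\xi>0$, $\xi'\geq0$ are held fixed. In this region $V_0$ and its derivatives are $O(\hbar)$. At $M=\phi$ we define:
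\begin{align}
\lambda_*=\frac{V_0'(\phi)}{\phi^3}=\lambda+\kappa\Big[&\frac{3g^4}{8}\Big(\log\frac{g^2}{4}-\frac13\Big)
+\frac{3(g^2+g'^2)^2}{16}\Big(\log\frac{g^2+g'^2}{4}-\frac13\Big)\nonumber\\
&-3y_t^4\Big(\log\frac{y_t^2}{2}-1\Big)\Big]+O(\hbar^2).
\label{lambdastar}
\end{align}
The $O(\hbar^2)$ term is the derivative of the two-loop Landau gauge potential \cite{FJJ} at $\lambda=0$, divided by $\phi^3$.

At a generic point of the region $G/v^2\simeq\lambda_*$ is of order $\hbar$. To include the neighbourhood of an extremum we allow:
\begin{equation}
\hbar^2\lesssim |G|/v^2\lesssim\hbar .
\label{range}
\end{equation}
Powers of $\log\hbar$ are ignored in all estimates.

\section{Next-next-leading approximation of the effective potential}

\subsection{Power counting}

We want $E$ with an error $O(\hbar^{5/2}j)$. In estimates put $v=1$ and $m^4=|j|$, so that $\hbar\lesssim m^2\lesssim\hbar^{1/2}$. The zero-momentum self-energies of $\chi$ and $h$ are included in their propagators, as in \cite{Goldstone}. To the accuracy needed, the squared masses are then $G_0=V_0'(v)/v$ and $H=V_0''(v)$, and both are $\lesssim m^2$.

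Loop momenta are either hard, of order $m_W$, or soft, of order $m$ or less. Hard subgraphs are Taylor expanded and act as local vertices for the soft lines. For this argument write the gauge fixing term with auxiliary fields $b$, in the form $ib\,\partial\cdot A^U+\alpha b^2/2$. The soft propagators assign the following orders:
\begin{itemize}
\item $\theta$ is of order $1$, and $J$ is of order $m^4$;
\item a derivative, $h$, $\chi$, a massless vector field and a ghost are of order $m$;
\item a light fermion is of order $m^{3/2}$;
\item $b$ and a massive vector field are of order $m^2$.
\end{itemize}
If the vertex $i$ is of order $m^{d_i}$, a graph with $n$ loops, hard loops included, is of order:
\begin{equation}
\hbar^n\,m^4\prod_i m^{d_i-4}.
\label{counting}
\end{equation}

No vertex has $d_i<4$. This is clear for vertices containing $J$. Among the vertices of the Landau gauge theory itself, the only candidates allowed by gauge invariance are the scalar mass terms and the cubic scalar vertices without derivatives. The former are in the propagators. The latter come from the potential and have coefficients $O(\hbar)\lesssim m^2$, which we count in $d_i$ and not in $n$.

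It remains to consider $J$-independent vertices generated by ${\cal W}$. Each elementary vertex of this kind has one $b$-line or one antighost line. Closed loops of $b\theta$ propagators cancel against ghost loops; this is the graphical form of (\ref{norm}), cf.\ \cite{PS}. A hard subgraph of this kind therefore has an external $b$-line or antighost line. These fields occur in vertices only through their gradients, and rotation invariance requires a second vector index. Hence $d_i\geq4$ here too.

The same enumeration shows that a vertex joining the $U$-integration to a soft $h$, $\chi$ or massive vector line has $d_i\geq5$. Each unit of $d_i-4$ comes with an odd power of $v$ at fixed $j$. Since $E$ is even under $(v,J)\to(-v,-J)$, the sum of the $d_i-4$ is even. Two-loop graphs containing such vertices are consequently $O(\hbar^2m^6)$, which is within the allowed error. So are all graphs with three or more loops. Momenta with $k^2\sim G$ do not alter this conclusion. A loop in that range carries the factor $\hbar G^2\lesssim\hbar^2|j|$ by itself, so it matters only in the one-loop graph, which is evaluated exactly.

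The remaining two-loop graphs contain no scalar lines. A soft scalar could be attached only through two photons, which takes three loops. A hard scalar meets $\theta$ only at the second vertex in (\ref{source}), and two such vertices give $d_i\geq8$. If there is only one, the other end of the scalar line must return through two vector lines, since scalars and transverse vectors do not mix. This also takes three loops, because every vertex from ${\cal W}$ has at least two $\theta$-lines or ghost lines.

We therefore need the complete one-loop graph, and the two-loop graphs made of (\ref{vector}), (\ref{propagators}) and the ghosts of ${\cal W}$, at leading power in $m^2/m_W^2$.

\subsection{One-loop order}

By (\ref{source}), each of $\theta_1,\theta_2,\theta_Z$ mixes with one Goldstone field, with strength $J/2$. The Goldstone determinant without mixing belongs to $V_0$. Dividing by it, one finds:
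\begin{equation}
E_1=\frac12\sum_{u=x,x,y}\int_k\log\Big(k^4+u-\frac{uG}{k^2+G_0}\Big).
\end{equation}
By (\ref{canonical}), $G_0-G=O(\hbar G)$ at the stationary point. Replacing $G_0$ by $G$ changes $E_1$, and hence the stationary value, by $O(\hbar^2G^2)$, which is negligible. The argument of the logarithm then becomes $k^2(k^4+Gk^2+u)/(k^2+G)$. After subtraction:
\begin{equation}
E_1=\sum_{u=x,x,y}\big[f(G_+)+f(G_-)-f(G)\big],\qquad
G_\pm=\tfrac12\big(G\pm\sqrt{G^2-4u}\big),
\end{equation}
with $f(z)=\frac\kappa4z^2(\log(z/M^2)-\frac32)$. Introduce:
\begin{equation}
X=\frac12\log\frac{x}{M^4}-1,\qquad Y=\frac12\log\frac{y}{M^4}-1,\qquad
L_{W,Z}=\log\frac{m_{W,Z}^2}{M^2}-1,
\end{equation}
\begin{equation}
a=-\frac\kappa8(2\alpha X+\bar\alpha Y),\qquad c=\frac{\kappa}{16}(3\alpha+\alpha').
\label{ac}
\end{equation}
Expansion in $G/\sqrt u$ gives, with an error $O(\hbar^{5/2}j)$:
\begin{equation}
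E_1=(a+c)j-\frac{\pi\kappa}{4}G\big(2\sqrt x+\sqrt y\big)
+\frac{\kappa G^2}{4}\Big(2X+Y+6-3\log\frac{G}{M^2}\Big).
\label{E1}
\end{equation}
The first term agrees with the order $\hbar^2$ results of \cite{AFS}, \cite{EGK}. Its derivative with respect to $j$ is $a$.

\subsection{Two-loop order}

The square of (\ref{divergence}) has no $\theta^3$ term, because $\Box\theta\cdot(\theta\times\Box\theta)=0$. This is the reason why the result is elementary. The vertices that contribute at two loops are:
\begin{align}
{\cal L}_3&=\frac1\alpha\,\Box\theta\cdot(A_\mu\times\partial_\mu\theta),\label{L3}\\
{\cal L}_4&=\frac{(A_\mu\times\partial_\mu\theta)^2}{2\alpha}+\frac{(\theta\times\Box\theta)^2}{8\alpha}
+\frac{(\theta\times\partial_\mu\Box\theta)\cdot(\theta\times\partial_\mu\theta)}{6\alpha},\label{L4}
\end{align}
the quartic term of (\ref{quarticsource}), and the ghost vertex. The graphs are expressed through:
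\begin{equation}
I_u=\int_k\frac1{k^4+u},\qquad K_u=\int_k\frac{k^2}{k^4+u},\qquad
Q_u=\int_k\frac{\Sigma(k)}{k^4+u},
\end{equation}
where $\Sigma(k)=\int_q q^{-2}(k+q)^{-2}$. Scaleless integrals vanish.

\medskip\noindent{\em Quartic $\theta$ vertices.}
Let $T_a^{(n)}=\int_k(k^2)^n\Delta_a$. For $n=0,1,2$ these are $\alpha I_x$, $\alpha K_x$, $-\alpha xI_x$ when $a=1,2$, and $\alpha sI_y$, $\alpha sK_y$, $-\alpha xI_y$ when $a=3$. The last two terms of (\ref{L4}) and the source vertex give:
\begin{align}
E_\theta={}&-\frac1\alpha\sum_{a\neq b}\Big(\frac{T_a^{(0)}T_b^{(2)}}{24}+\frac{T_a^{(1)}T_b^{(1)}}{8}\Big)\nonumber\\
&-\frac{j}{384}\Big(8\alpha^2I_x^2+3\bar\alpha^2I_y^2+4\alpha\big(\bar\alpha+2(1-s)\alpha'\big)I_xI_y\Big)\nonumber\\
={}&\frac{\alpha-\alpha'}{8}\,xI_xI_y-\frac{\bar\alpha}{32}\,yI_y^2-\frac\alpha4K_x\big(K_x+2sK_y\big).
\label{Etheta}
\end{align}

\noindent{\em Ghost loop with a $\theta$-line.}
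To second order in $A^U=A-\partial\theta+\dots$ the determinant in ${\cal W}$ contributes:
\begin{equation}
\sum_a\int_{k,q}\langle A^{Ua}_\mu A^{Ua}_\nu\rangle(q)\,\frac{(k+q)_\mu k_\nu}{k^2(k+q)^2}.
\label{ghostloop}
\end{equation}
The part with $q_\mu q_\nu\Delta_a(q)$ is:
\begin{equation}
E_{\rm gh}=-\frac14\sum_a\int_q q^4\,\Sigma(q)\Delta_a(q)=\frac{\alpha x}{4}\big(2Q_x+Q_y\big).
\label{Egh}
\end{equation}

\noindent{\em Graphs with a vector line.}
Put $l=k+q$ and $R=k^2-(k\cdot q)^2/q^2$. The first term of (\ref{L4}), the second order in (\ref{L3}), and the transverse part of (\ref{ghostloop}) give, in this order:
\begin{equation}
E_A=\sum_{a,b,d}\varepsilon_{abd}^2\int_{k,q}R\,D_d(q)\Big[\frac{\Delta_b(k)}{2\alpha}
-\frac{(k^2+l^2)^2\Delta_a(l)\Delta_b(k)}{4\alpha^2}+\frac1{2k^2l^2}\Big].
\label{EA}
\end{equation}
Write $\Delta_a=\alpha(1-\delta_a)/k^4$, so that $\delta_{1,2}=x/(k^4+x)$ and $\delta_3=x/(k^4+y)$. After symmetrization in $k$ and $l$ the bracket becomes:
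\begin{equation}
\delta_b(k)\Big(\frac1{2l^4}+\frac1{k^2l^2}\Big)-\frac{(k^2+l^2)^2}{4k^4l^4}\,\delta_a(l)\delta_b(k).
\label{bracket}
\end{equation}
It vanishes at $J=0$, as (\ref{norm}) requires.

For a vector field of mass $m_V$, two regions contribute at leading power, both through the first term of (\ref{bracket}). If all momenta are hard, $\delta_b$ is replaced by $x/k^4$. If $k$ is soft and $q$ is hard, $R/(k^2l^2)$ is replaced by $(1-1/D)/q^2$. The other regions are scaleless or suppressed by $m^2/m_V^2$. The hard integrals are:
\begin{equation}
N_1=\int_q\frac1{q^2(q^2+m_V^2)},\qquad
N_2=\int_{k,q}\frac{R}{k^4(q^2+m_V^2)}\Big(\frac1{2l^4}+\frac1{k^2l^2}\Big).
\label{N}
\end{equation}

For the photon only the middle term of (\ref{EA}) has a scale. We use:
\begin{equation}
\frac{(k^2+l^2)^2}{(k^4+x)(l^4+x)}=\frac1{k^4+x}+\frac1{l^4+x}
+\sum_\pm\frac1{(k^2\pm i\sqrt x)(l^2\pm i\sqrt x)} .
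\end{equation}
The first two terms give scaleless integrals. The last is integrated by (\ref{QED}), with $\int_k(k^2\pm i\sqrt x)^{-1}=K_x\mp i\sqrt x\,I_x$. Summing over the isospin indices, one obtains:
\begin{equation}
E_A=g^2x\big[\Pi(I_x,m_W)+\Pi(I_y,m_W)+w\,\Pi(I_x,m_Z)+(1-w)\Pi_\gamma\big],
\label{EAresult}
\end{equation}
\begin{equation}
\Pi(I,m_V)=2N_2+2\Big(1-\frac1D\Big)IN_1,\qquad
\Pi_\gamma=\frac{D-1}{4(D-3)}\Big(I_x^2-\frac{K_x^2}{x}\Big).
\end{equation}

\subsection{Renormalization}

The fields $\phi$ and $v$ are renormalized with the constants of their respective gauges, and $J\phi$ is not renormalized. Hence $j_{\rm bare}={\cal Z}j$, with $\cal Z$ given in (\ref{Z}), and the renormalized function is $E=E_{\rm bare}-({\cal Z}-1)j$. At one loop:
\begin{equation}
{\cal Z}=1+\frac{\kappa z}{\epsilon},\quad z=\frac{3\alpha+\alpha'}8;\qquad
\alpha_{\rm bare}=\alpha\Big(1+\frac{\kappa z_\alpha}{\epsilon}\Big),\quad z_\alpha=-3g^2-\alpha,
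\end{equation}
and $\alpha'$ is not renormalized. The leading term of the bare one-loop function has the derivatives $I_x$ and $I_y/2$ with respect to $x$ and $y$. The counterterms therefore contribute:
\begin{equation}
E_{\rm ct}=\frac\kappa\epsilon\Big[x(z+z_\alpha)I_x+\tfrac12(yz+xz_\alpha)I_y\Big].
\label{Ect}
\end{equation}
Its part proportional to $g^2$ can be distributed over the four terms of (\ref{EAresult}). With the integrals of appendix B:
\begin{align}
\Pi(I_x,m_V)-\frac{3\kappa}{2\epsilon}I_x&=\kappa^2\Big(-\frac3{4\epsilon^2}+\frac1\epsilon+P(X,L_V)\Big),\nonumber\\
\Pi_\gamma-\frac{3\kappa}{2\epsilon}I_x&=\kappa^2\Big(-\frac3{4\epsilon^2}+\frac1\epsilon+P_\gamma(X)\Big),
\end{align}
and likewise with $(I_y,Y)$ in place of $(I_x,X)$ in the first line. Here:
\begin{align}
P(X,L)&=\frac32XL-\frac34L^2+\frac14X-\frac94L-\frac58-\frac{\pi^2}4,\\
P_\gamma(X)&=\frac34X^2-2X+2-\frac{3\pi^2}{16}.
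\end{align}

In the sum of (\ref{Etheta}), (\ref{Egh}), (\ref{EAresult}) and (\ref{Ect}) all poles multiplied by logarithms cancel. The remaining poles are:
\begin{equation}
\kappa^2j\Big(\frac{\alpha'^2+6\alpha\alpha'-15\alpha^2-72\alpha g^2}{128\,\epsilon^2}
+\frac{24\alpha g^2+3\alpha^2}{32\,\epsilon}\Big).
\label{poles}
\end{equation}
This is exactly the two-loop part of $({\cal Z}-1)j$. The calculation thus reproduces the known gauge dependence of the two-loop Higgs field anomalous dimension, which checks the weights of the graphs. The finite part is:
\begin{align}
\frac{E_2}{\kappa^2j}={}&\frac{\alpha(\alpha-\alpha')}{32}XY-\frac{\bar\alpha^2}{128}Y^2\nonumber\\
&+\frac{\alpha^2}{32}\Big[2X^2+Y^2-4X-2Y+6-\frac{\pi^2}4\big(1+4\sqrt s\big)\Big]\nonumber\\
&+\frac{\alpha g^2}{4}\Big[P(X,L_W)+P(Y,L_W)+wP(X,L_Z)+(1-w)P_\gamma(X)\Big].
\label{E2}
\end{align}
Throughout the range (\ref{range}) we have therefore found:
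\begin{equation}
E=E_1+E_2+O(\hbar^{5/2}j).
\label{E}
\end{equation}
The couplings $\lambda$, $y_t$ and the strong coupling do not occur explicitly in this expression. They enter (\ref{master}) only through $V_0$.

\subsection{The potential at order $\hbar^3$}

Let $\lambda_*$ be of order $\hbar$. In (\ref{master}) put $v=\phi+\delta v$ and $J=V_0'(\phi)+\delta J$. To second order in the shifts the expression in braces is:
\begin{equation}
V_0+E+\tfrac12V_0''\,\delta v^2-\delta v\,\delta J+\frac{\partial E}{\partial v}\delta v+\frac{\partial E}{\partial J}\delta J .
\end{equation}
At leading order $\partial E/\partial J=a\phi$ and $\partial E/\partial v=aV_0'$. Stationarity in $\delta J$ gives $\delta v=a\phi$. With $d=\phi\,\partial/\partial\phi$ the result is:
\begin{equation}
V_\xi(\phi)=V_0(\phi)+(E_1+E_2)\Big|_{v=\phi,\ J=V_0'(\phi)}
+\frac{a^2}2\big(dV_0+d^2V_0\big)+O(\hbar^{7/2}\phi^4).
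\label{potential}
\end{equation}
This gives the orders $\hbar^2$, $\hbar^{5/2}$ and $\hbar^3$ of $V_\xi-V_0$, and it requires $V_0$ only to two loops. The three-loop Landau gauge potential \cite{Martin3}, with resummed scalar masses, is thereby carried over to every Fermi gauge without loss of accuracy. In the ordinary loop expansion, (\ref{potential}) corresponds to the three-loop terms that survive at small $\lambda$, together with infinitely many higher terms containing inverse powers of $\lambda$.

\section{Field redefinition}

\subsection{Arbitrary logarithmic order}

The running couplings are the same in all gauges. At the scale $Me^t=\phi(t)$ define $r(t)$ by:
\begin{equation}
V_0\big(e^{r}\phi(t)\big)=V_\xi\big(\phi(t)\big).
\label{rdef}
\end{equation}
This equation contains no large logarithms. Use (\ref{running}) on the right-hand side, and its Landau gauge counterpart on the left. It follows that (\ref{goal}) holds exactly with:
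\begin{equation}
\Phi=\phi\,\exp\Big(r(t)-\int_0^tdt'\,\big(\gamma_\xi(t')-\gamma_0(t')\big)\Big).
\label{Phi}
\end{equation}
Locally $\Phi$ is a function of $V_\xi(\phi)$, so it is annihilated by the operator in (\ref{identity}). A reference gauge other than the Landau gauge is reached by composing (\ref{Phi}) with the inverse of a second such map.

Taylor's formula for the inverse function of $V_0$ solves (\ref{rdef}):
\begin{equation}
r=\sum_{n\geq1}\frac{(V_\xi-V_0)^n}{n!}\Big(\frac1{dV_0}\,d\Big)^{n-1}\frac1{dV_0}.
\label{series}
\end{equation}
The $k$-th subleading logarithmic order of $\Phi$ needs $r$ to $k$ loops and the renormalization group functions to $k+1$ loops.

Outside the critical region (\ref{series}) can be expanded in loops. At $M=\phi$ write $V_\xi=\frac14\phi^4(\lambda+\Lambda_\xi^{(1)}+\Lambda_\xi^{(2)}+\dots)$. With the one-loop $\beta_\lambda$ and $\gamma_0$:
\begin{align}
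r^{(1)}&=\frac{\Lambda^{(1)}_\xi-\Lambda^{(1)}_0}{4\lambda},\nonumber\\
r^{(2)}&=\frac{\Lambda^{(2)}_\xi-\Lambda^{(2)}_0}{4\lambda}-2\big(r^{(1)}\big)^2
-\frac{r^{(1)}}{\lambda}\Big(\Lambda_0^{(1)}+\frac{\beta_\lambda}4-\lambda\gamma_0\Big).
\label{loops}
\end{align}
The first line, inserted in (\ref{Phi}), is the next-leading solution of \cite{N14}. The second line, with $\Lambda^{(2)}_\xi$ from \cite{MP}, is the following order. This step is elementary, but it does not reach $\lambda=0$. There $r^{(1)}$ behaves as $\log\lambda$ and $r^{(2)}$ has a pole.

\subsection{The critical region}

In the critical region we insert (\ref{potential}) into (\ref{rdef}). The left-hand side is $V_0+r\,dV_0+\frac12r^2d^2V_0+\dots$, with $dV_0=j$, and at lowest order $r=a+c$. Hence:
\begin{equation}
r=\frac{E_1+E_2}{j}+\frac{a^2}2+\frac{a^2-(a+c)^2}{2}\,\frac{d^2V_0}{dV_0}+O(\hbar^{5/2}).
\end{equation}
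At $M=\phi$ one has $j=\lambda_*\phi^4$ and $G=\lambda_*\phi^2$. To leading order $d^2V_0/dV_0=4+\beta/\lambda_*$, where $\beta$ is the one-loop $\beta_\lambda$ at $\lambda=0$. The final result is:
\begin{align}
r={}&a+c-\frac{\pi\kappa}{8}\sqrt{\lambda_*}\,\big(2\sqrt\alpha+\sqrt{\bar\alpha}\big)
+\frac{\kappa\lambda_*}{4}\big(2X+Y+6-3\log\lambda_*\big)\nonumber\\
&+\frac{E_2}{j}+\frac{a^2}{2}-c\Big(a+\frac c2\Big)\Big(4+\frac{\beta}{\lambda_*}\Big)+O(\hbar^{5/2}).
\label{rfinal}
\end{align}
Here $a$ and $c$ are given by (\ref{ac}), $E_2/j$ by (\ref{E2}), and:
\begin{align}
X&=\frac12\log\frac{\alpha\lambda_*}4-1,& Y&=\frac12\log\frac{\bar\alpha\lambda_*}4-1,\nonumber\\
L_W&=\log\frac{g^2}4-1,& L_Z&=\log\frac{g^2+g'^2}4-1 .
\end{align}
All couplings are taken at $t$, and in the first term $\lambda_*$ is needed through order $\hbar^2$. With the three-loop renormalization group functions, (\ref{Phi}) and (\ref{rfinal}) constitute the redefinition at next-next-leading logarithmic order.

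The coupling $\lambda$ occurs in (\ref{rfinal}) only through $\lambda_*$, so nothing happens when $\lambda$ changes sign. The formula is also finite at the instability scale $V_0=0$, where $\lambda_*\simeq\beta/4$. The singularities of (\ref{loops}) arise when functions of $\lambda_*$ are expanded in powers of $(\lambda_*-\lambda)/\lambda$.

\subsection{The top of the barrier}

The only singularity left in (\ref{rfinal}) is at $\lambda_*=0$, an extremum of $V_0$. In general no resummation can remove it. To see this, consider a nondegenerate maximum $V_{\max}$, with $H<0$, and let $J$ be positive and of order $\hbar^2$. This is within (\ref{range}), so (\ref{canonical}) and (\ref{E}) apply. Real parts of the potentials are understood.

To leading order $V_0'(v)=J$, and therefore $V_0(v)=V_{\max}-J^2/2|H|$. By (\ref{E1}), $E-J\,\partial E/\partial J=cj$ and $\phi=v(1-a)$, with $J\,\partial a/\partial J=-c$. Hence:
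\begin{equation}
V_\xi(\phi)-V_{\max}\simeq cvJ-\frac{J^2}{2|H|},\qquad
\frac{d\phi}{dJ}\simeq\frac{cv}{J}-\frac1{|H|}.
\end{equation}
The Fermi gauge potential exceeds $V_{\max}$ for $J<2cv|H|$. In this interval (\ref{goal}) has no real solution $\Phi$ near the barrier. Moreover $\phi(J)$ turns back at $J=cv|H|$, where the excess is $\frac12c^2v^2|H|$. This is of order $\hbar^3$, one order beyond the approximation of \cite{AFS}.

That the resummed Fermi gauge potential has no stationary point at which $\phi$ is perturbatively well defined was observed in \cite{EGK}. The calculation above shows what this implies for (\ref{goal}). The gauge parameters are still eliminated in this interval by (\ref{canonical}), which transforms the field and the source together.

\section{Conclusion and comments}

The gauge dependence of the electroweak effective potential in Fermi gauges is described by a single generating function. In the critical region this function is given to two loops by (\ref{E1}) and (\ref{E2}). The resulting redefinition (\ref{Phi}), (\ref{rfinal}) is one logarithmic order more accurate than that of \cite{N14}, and it holds through the zero of $\lambda$, where that solution diverges. The potential (\ref{potential}) goes one full order in $\hbar$ beyond the results of \cite{AFS}, \cite{EGK}, \cite{EGKR}, and matches the accuracy of the three-loop Landau gauge potential.

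The closed form is restricted to the critical region. Outside it the next-next-leading order is given by (\ref{loops}) and depends on the two-loop potential of \cite{MP}. The logarithms $X$ and $Y$ have been treated as moderate and have not been resummed, so the limit $J\to0$ beyond the range (\ref{range}) is not covered. Gauges with massive ghosts, including those of \cite{N14} at field values comparable to the dimensionful gauge parameters, have not been considered.

\appendix

\section{Renormalization group functions}

The two-loop functions for general $\xi,\xi'$ are collected in \cite{Luzio}, \cite{N14}. In the present notation the ones needed are:
\begin{equation}
\gamma_\xi-\gamma_0=\frac\kappa4(3\alpha+\alpha')+\kappa^2\Big(3\alpha g^2+\frac38\alpha^2\Big)+\dots,
\end{equation}
\begin{equation}
\frac{d\alpha}{dt}=-2\kappa\alpha(3g^2+\alpha)+\dots,\qquad\frac{d\alpha'}{dt}=0,
\end{equation}
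\begin{equation}
\beta=\kappa\Big(\frac34g^4+\frac38(g^2+g'^2)^2-6y_t^4\Big).
\end{equation}
In $D$ dimensions each of $\alpha$, $\alpha'$ and $g^2$ has in addition the derivative $-2\epsilon$ times itself. Integrating $d\log{\cal Z}/dt=-(\gamma_\xi-\gamma_0)$ gives:
\begin{equation}
{\cal Z}=1+\frac{\kappa z}\epsilon+\kappa^2\Big[\frac1{\epsilon^2}\Big(\frac{z^2}2+\frac{3\alpha z_\alpha}{16}\Big)
+\frac1\epsilon\Big(\frac34\alpha g^2+\frac3{32}\alpha^2\Big)\Big],
\label{Z}
\end{equation}
in agreement with (\ref{poles}). The three-loop anomalous dimensions of the Higgs field and of the gauge parameters, for arbitrary $\xi$ and $\xi'$, are given in \cite{BPV} and its ancillary files. They enter only the integral in (\ref{Phi}) and the running of the parameters.

\section{Integrals}

The measure is $\int_k=(M^2e^{\gamma_E}/4\pi)^\epsilon\int d^Dk/(2\pi)^D$. With $n_\epsilon=\kappa(M^2e^{\gamma_E})^\epsilon$:
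\begin{align}
\int_k\frac{(k^2)^{-\nu}}{k^4+u}&=\frac{n_\epsilon}{\Gamma(2-\epsilon)}\,
\frac{\pi\,u^{-(\epsilon+\nu)/2}}{2\sin\frac{\pi(\epsilon+\nu)}2},\\
\int_q\frac{(q^2)^{-1-\nu}}{q^2+m_V^2}&=\frac{n_\epsilon}{\Gamma(2-\epsilon)}\,
\frac{\pi\,(m_V^2)^{-\epsilon-\nu}}{\sin\pi(\epsilon+\nu)},\\
\Sigma(k)&=n_\epsilon\,(k^2)^{-\epsilon}\,\frac{\Gamma(\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(2-2\epsilon)} .
\end{align}
A Feynman parameter gives:
\begin{equation}
\int_k\frac{R}{k^4l^4}=\frac{(D-1)\epsilon}{2}\,\frac{\Sigma(q)}{q^2},\qquad
\int_k\frac{R}{k^6l^2}=-\frac{(D-1)(1-\epsilon)}{4}\,\frac{\Sigma(q)}{q^2},
\end{equation}
so that in (\ref{N}):
\begin{equation}
N_2=-\frac{(D-1)(D-3)}4\int_q\frac{\Sigma(q)}{q^2(q^2+m_V^2)} .
\end{equation}
The photon graph uses the standard two-loop integral of scalar electrodynamics (cf.\ \cite{FJJ}), valid for complex $\sigma$ off the negative axis:
\begin{equation}
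\int_{k,q}\frac{R}{q^2(k^2+\sigma)(l^2+\sigma)}=\frac{D-1}{4(D-3)}\Big(\int_k\frac1{k^2+\sigma}\Big)^2 .
\label{QED}
\end{equation}
One finds $K_x=-\frac\pi2\kappa\sqrt x+O(\epsilon)$ and, up to $O(\epsilon^3)$ in the exponents:
\begin{align}
I_x&=\frac\kappa\epsilon\exp\Big[-\epsilon X+\epsilon^2\Big(\frac12-\frac{\pi^2}{24}\Big)\Big],\\
Q_x&=\frac{\kappa^2}{2\epsilon^2}\exp\Big[-\epsilon(2X-1)+\frac52\epsilon^2\Big],\\
N_1&=\frac\kappa\epsilon\exp\Big[-\epsilon L_V+\epsilon^2\Big(\frac12+\frac{\pi^2}{12}\Big)\Big],\\
N_2&=-\frac{3\kappa^2}{8\epsilon^2}\exp\Big[-\epsilon\Big(2L_V+\frac53\Big)+\epsilon^2\Big(\frac5{18}+\frac{\pi^2}2\Big)\Big].
\end{align}
The integrals $I_y$, $K_y$ and $Q_y$ follow by replacing $(x,X)$ with $(y,Y)$.

\begin{thebibliography}{99}
\bibitem{Degrassi} G. Degrassi et al., JHEP 1208 (2012) 098; D. Buttazzo et al., JHEP 1312 (2013) 089.
\bibitem{FJJ} C. Ford, I. Jack and D. R. T. Jones, Nucl. Phys. B387 (1992) 373.
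\bibitem{Martin3} S. P. Martin, arXiv:1709.02397.
\bibitem{Willey} W. Loinaz and R. S. Willey, Phys. Rev. D56 (1997) 7416.
\bibitem{Luzio} L. Di Luzio and L. Mihaila, JHEP 1406 (2014) 079.
\bibitem{NKN} N. K. Nielsen, Nucl. Phys. B101 (1975) 173.
\bibitem{Fukuda} R. Fukuda and T. Kugo, Phys. Rev. D13 (1976) 3469.
\bibitem{N14} N. K. Nielsen, arXiv:1406.0788.
\bibitem{AFS} A. Andreassen, W. Frost and M. D. Schwartz, arXiv:1408.0287 and arXiv:1408.0292.
\bibitem{EGK} J. R. Espinosa, M. Garny and T. Konstandin, arXiv:1607.08432.
\bibitem{EGKR} J. R. Espinosa, M. Garny, T. Konstandin and A. Riotto, arXiv:1608.06765.
\bibitem{Ekstedt} A. Ekstedt and J. L\"ofgren, arXiv:1810.01416.
\bibitem{MP} S. P. Martin and H. H. Patel, arXiv:1808.07615.
\bibitem{BS} M. Beneke and V. A. Smirnov, Nucl. Phys. B522 (1998) 321.
\bibitem{LKF} L. D. Landau and I. M. Khalatnikov, Sov. Phys. JETP 2 (1956) 69; E. S. Fradkin, Sov. Phys. JETP 2 (1956) 361.
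\bibitem{Meerleer} T. De Meerleer, D. Dudal, S. P. Sorella, P. Dall'Olio and A. Bashir, arXiv:1801.01703 and arXiv:1911.01907.
\bibitem{VLT} B. L. Voronov, P. M. Lavrov and I. V. Tyutin, Sov. J. Nucl. Phys. 36 (1982) 292; D. Anselmi, arXiv:1311.2704.
\bibitem{FJSE} C. Ford, D. R. T. Jones, P. W. Stephenson and M. B. Einhorn, Nucl. Phys. B395 (1993) 17.
\bibitem{Goldstone} S. P. Martin, arXiv:1406.2355; J. Elias-Mir\'o, J. R. Espinosa and T. Konstandin, arXiv:1406.2652; J. R. Espinosa and T. Konstandin, arXiv:1712.08068.
\bibitem{PS} G. Parisi and N. Sourlas, Phys. Rev. Lett. 43 (1979) 744.
\bibitem{BPV} A. V. Bednyakov, A. F. Pikelner and V. N. Velizhanin, arXiv:1210.6873 and arXiv:1303.4364.
\end{thebibliography}

\end{document}
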